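\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\mathbf{w}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\inter}{int}

\title{Rigidity of Shuffling for Periodic Dimer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shuffling algorithms turn one random dimer cover into another by means of urban renewal moves. We prove a converse. Suppose that an arbitrary periodic random rule of bounded range carries a single liquid or gaseous Gibbs measure of one periodic minimal dimer model to such a measure of a second model. Then the two weighted graphs are related by finitely many elementary moves, and the rule acts on every liquid and gaseous Gibbs measure as these moves do. In particular the spectral curve is invariant under all local algorithms, and models with the same spectral curve are in general still not locally equivalent.
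\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{dimer cover} of a graph is a set of edges containing each vertex exactly once. On a $\Z^2$-periodic planar bipartite graph with positive periodic weights, dimer covers are encoded by height functions, whose possible slopes form the \emph{Newton polygon} $N$. Each slope $\rho\in\inter N$ carries a unique ergodic Gibbs measure $\mu_\rho$. It is either liquid or gaseous, and it is described in terms of an algebraic curve, the \emph{spectral curve} \cite{KOS,She}.

One of the most useful features of these measures is that they can be transformed into one another by local random rules. The first example was domino shuffling \cite{EKLP,Pro}. On the square-hexagon lattice there is an analogous Markov chain \cite{BF}, and Nicoletti \cite{Nic} showed that it preserves every $\mu_\rho$ and computed its current. Chains of this kind give exact sampling algorithms, and they are basic examples of growth in the Anisotropic KPZ class \cite{BT,CT}.

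All of these algorithms are built from the same operation, the \emph{spider move} or \emph{urban renewal}. What can be done with this move is well understood. Goncharov and Kenyon \cite{GK} classified minimal graphs up to moves, and Fock \cite{Foc} computed the action of moves on spectral data. George and Inchiostro \cite{GI} determined the resulting group of shuffles, as conjectured by Fock and Marshakov \cite{FM}. These results take the moves as their starting point, so they leave open the probabilistic question: \emph{when can one dimer measure be produced from another by any local algorithm at all?} A general algorithm may inspect large patches and use randomness in an arbitrary way. It need not be invertible, it may be tuned to one particular slope, and it has no evident reason to respect the determinantal structure or the height function.

We show that the spider move already accounts for every case in which such an algorithm exists. We know of no earlier result of this kind for dimer measures. It is similar in spirit to the isomorphism rigidity of algebraic $\Z^d$-actions \cite{KS}. The first step of the proof is a version of the theorems of Schmidt and Einsiedler on cocycles of tiling spaces \cite{Sch,Ein}.

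\subsection{Main Results and Plan}

By a \emph{dimer model} we mean a $\Z^2$-periodic planar bipartite graph $G$ with positive periodic edge weights, which is \emph{minimal} in the sense of \cite{GK} (see Section \ref{subsec:zz}). The square, hexagonal, square-hexagon and square-octagon lattices with arbitrary periodic weights are examples. Let $\Omega(G)$ be the set of dimer covers.

\begin{defn}[Local map]
Let $\mathcal A$ be a finite set with a probability measure of full support. A \emph{local map} from $G$ to $G'$ is a map
$$\Phi:\Omega(G)\times\mathcal A^{\Z^2}\to\Omega(G')$$
which commutes with translations, such that the state of each edge in $\Phi(M,a)$ depends only on $M$ and $a$ within a bounded distance of that edge. We write $\Phi\mu$ for the law of $\Phi(M,a)$ when $M\sim\mu$ and the \emph{labels} $a$ are i.i.d.\ and independent of $M$.
\end{defn}

The \emph{elementary moves} are the following operations, each performed periodically:
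\begin{itemize}
\item the spider move at a quadrilateral face;
\item contraction or expansion of a $2$-valent vertex;
\item a change of edge weights preserving the alternating product around each face;
\item a periodic isotopy of the plane, for instance a translation;
\item exchanging the colors black and white.
\end{itemize}
Each can be undone by elementary moves. Each defines a local map, the spider move by resampling inside the altered patches, and this map sends the measures $\mu_\rho$ to the corresponding measures of the new model \cite{Pro,CT,Nic}.

\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be dimer models, and let $\mu$ and $\mu'$ be liquid or gaseous ergodic Gibbs measures on them. The following are equivalent.
\begin{enumerate}
\item There is a local map $\Phi$ with $\Phi\mu=\mu'$.
\item There is a finite sequence $\Psi$ of elementary moves which transforms the weighted graph $G$ into $G'$, with $\Psi\mu=\mu'$.
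\end{enumerate}
Moreover, given $\Phi$, one can choose $\Psi$ so that $\Phi\mu_\rho=\Psi\mu_\rho$ for every $\rho\in\inter N$.
\end{theorem}

No genericity is assumed of the weights or of the slope. Maps which commute only with a sublattice of finite index are covered by enlarging the fundamental domain. Frozen measures have to be excluded, since a constant map produces them. The bound on the range is also essential (Example \ref{ex:abc}).

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item The existence of a local map from $\mu$ to $\mu'$ is an equivalence relation on liquid and gaseous dimer measures.
\item Up to exchanging colors, equivalent measures come from models with the same spectral curve, modulo rescaling of its two coordinates.
\item If the spectral curve of $G$ has positive genus, the weightings of $G$ with this spectral curve fall into uncountably many classes, with no local map between the liquid or gaseous measures of different classes.
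\end{enumerate}
\end{cor}

The models in (3) have the same limit shapes in every domain, so the obstruction there is not visible in the surface tension.

A dimer model is determined by its graph, its spectral curve $\Sigma$, a point of $\Sigma$ for each zig-zag path, and a point $t$ of the Jacobian of $\Sigma$. We recall this in Section \ref{sec:prelim}. We then extract these data from $\Phi$ one at a time.

\subsubsection{Heights and Spectral Curve}
In Section \ref{sec:height} we show that a local map multiplies the height function by an integer $m$, up to a linear term and a bounded error. In Section \ref{sec:curve} the decrease of relative entropy gives an inequality between the two surface tensions, with equality at the slope of $\mu$. We upgrade it to an identity. The tool is the Monge--Amp\`ere equation in the liquid case, and a comparison of correlation lengths in the gaseous case. It follows that the spectral curves agree and that $\Phi$ sends \emph{every} $\mu_\rho$ to a Gibbs measure.

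\subsubsection{Frozen Configurations}
In Section \ref{sec:frozen} we restrict $\Phi$ to covers whose slope lies on a side of $N$. There it becomes a one-dimensional cellular automaton, which we prove is a shift. These shifts tell us which sequence of moves to use.

\subsubsection{Oscillating Correlations}
In Section \ref{sec:jac} we study the oscillating part of the two-point function of the output. We continue its amplitude analytically in the slope, and obtain a trivialization of the line bundle $t-t'$. Section \ref{sec:end} completes the proof and gives examples.

\section{Dimer Models and Spectral Data}\label{sec:prelim}

\subsection{Height Functions and Zig-Zag Paths}\label{subsec:zz}

We identify each face with a point inside it, chosen periodically. For an edge $e$, let $f_e^-,f_e^+$ be the adjacent faces, with the white vertex on the right when going from $f_e^-$ to $f_e^+$. Fix a periodic cover $M_0$. An integer function $h$ on faces is a \emph{height function} if
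\begin{equation}\label{eqn:height}
n_e:=\mathbf 1_{e\in M_0}+h(f_e^+)-h(f_e^-)\ge0\qquad\text{for all }e .
\end{equation}
The numbers $n_e$ sum to $1$ at each vertex, so they are the edge indicators of a dimer cover. Every cover arises in this way, from a height function unique up to a constant. Maxima and minima of height functions are height functions. A translation invariant measure has \emph{slope} $\rho$ if $\E[h(f+x)-h(f)]=\rho\cdot x$ for $x\in\Z^2$. The slopes form a convex lattice polygon $N$.

A \emph{zig-zag path} turns maximally left at white vertices and maximally right at black ones. The graph is \emph{minimal} if in the plane no zig-zag path is closed or intersects itself, and no two of them meet twice in the same order. We use the following facts about minimal graphs.

\begin{enumerate}
\item[(Z1)] Each corner $v$ of $N$ is the slope of exactly one periodic cover $M_v$. Let $s=[v,v']$ be a side, oriented counterclockwise, with lattice length $p_s$ and primitive inward normal $x_s$. Then $M_v\triangle M_{v'}$ is a disjoint union of $x_s$-invariant zig-zag paths, forming $p_s$ orbits under $\Z^2$. We call them the \emph{$s$-paths}. Every zig-zag path is an $s$-path for exactly one $s$. See \cite[Section 3.4]{Gul} and \cite{IU,GK}.
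\item[(Z2)] Two minimal graphs with the same Newton polygon, up to translation, are related as unweighted graphs by spider moves, $2$-valent moves and isotopies \cite[Theorem 2.5]{GK}.
\item[(Z3)] Order the $s$-paths in the direction $v'-v$. For any integers $(k_s)$ with $\sum_sk_s=0$, some sequence of these moves takes the unweighted graph to itself and displaces every $s$-path by $k_s$ places in this order \cite[Section 3]{GI}.
\end{enumerate}

We fix a height function $h_v$ for each $M_v$.

\begin{lemma}\label{lem:glue}
Let $\rho\in\inter N$.
\begin{enumerate}
\item There is a height function $g_\rho$ such that $g_\rho(f)-\rho\cdot f$ is bounded.
\item Let $h,p$ be height functions with $h(f)-\rho\cdot f=o(|f|)$, and let $B$ be a finite set of faces. Some height function equals $p$ on $B$ and equals $h$ outside a finite set.
\item If height functions $h\le\tilde h$ differ on a finite set, one can pass from $h$ to $\tilde h$ through height functions by raising one face at a time by $1$.
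\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\sum_v\lambda_vv$ as a convex combination with all $\lambda_v>0$, and set $\ell=\sum_v\lambda_vh_v$. By (Z1) each edge lies in some $M_v$, so $\ell$ satisfies \eqref{eqn:height} strictly. Hence there is $\epsilon>0$ such that $\lfloor\ell+k\rfloor$ is a height function whenever $k$ is $\epsilon$-Lipschitz. Taking $k=0$ gives (1).

For (2), let $c^\pm=\lfloor\ell\pm(\epsilon|f|-C)\rfloor$, with $C$ so large that $c^+\le p\le c^-$ on $B$. Far away $c^-\le h\le c^+$. So it suffices to truncate $h$ from below by $\min(p,c^-)$ and from above by $\max(p,c^+)$.

For (3), let $f$ minimize $h-\ell$ on the set $\{h<\tilde h\}$. If $f$ cannot be raised, then $f=f_e^-$ for an edge with $n_e=0$. In that case $f_e^+$ also lies in $\{h<\tilde h\}$ and has a smaller value of $h-\ell$, a contradiction.
\end{proof}

\subsection{Gibbs Measures}

The \emph{free energy} of a translation invariant measure $\nu$ is
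$$\mathcal F(\nu)=-\mathrm{ent}(\nu)-\sum_{e\bmod\Z^2}\nu(e\in M)\log\mathrm{wt}(e),$$
where $\mathrm{ent}$ is the entropy per fundamental domain. Its minimum over measures of slope $\rho$ is the \emph{surface tension} $\sigma(\rho)$, a convex function. For $\rho\in\inter N$ the unique minimizer is $\mu_\rho$ \cite{She,KOS}.

Since height functions are Lipschitz, the ergodic theorem gives $h(f)-\rho\cdot f=o(|f|)$ almost surely under $\mu_\rho$. By Lemma \ref{lem:glue}(2) and the Gibbs property, $\mu_\rho$ has \emph{full support} in $\Omega(G)$.

\subsection{Fock's Parameterization}\label{subsec:fock}

The following description is due to Fock \cite{Foc} and Boutillier, Cimasoni and de Tili\`ere \cite{BCT}, building on \cite{KO,KOS,GK}. It applies to every dimer model by \cite[Theorem 49 and Remark 50]{BCT}.

There is a compact Riemann surface $\Sigma$ of some genus $g\ge0$ with an antiholomorphic involution $\zeta\mapsto\bar\zeta$. The fixed set consists of ovals $A_0,\dots,A_g$, which divide $\Sigma$ into halves $\Sigma^\pm$. Each zig-zag path has an \emph{angle} in $A_0$, depending only on its $\Z^2$-orbit, and paths belonging to different sides of $N$ have different angles. We write $\Sigma^\circ$ for $\Sigma$ with the angles removed.

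Let $\theta$ be the Riemann theta function, with $A_1,\dots,A_g$ as $A$-cycles, and let $E$ be the prime form. For a divisor $D$ put $E_D(\zeta)=\prod_\alpha E(\alpha,\zeta)^{D_\alpha}$. The \emph{discrete Abel map} $d$ assigns a divisor to each vertex and face, and vanishes at a base face. If $\alpha,\beta$ are the suitably ordered angles of the two zig-zag paths through $e=\b\w$, then
$$d(f_e^-)=d(\w)+\alpha,\qquad d(f_e^+)=d(\w)+\beta,\qquad d(\b)=d(\w)+\alpha+\beta .$$
Inside $\theta$, a divisor of degree zero stands for its image under the Abel map.

\begin{enumerate}
\item[(F1)] For some $t\in(\R/\Z)^g$, the periodic Kasteleyn matrix
$$K_e=\frac{E(\alpha,\beta)}{\theta(t+d(f_e^-))\,\theta(t+d(f_e^+))}$$
has the face weights of the model. Different values of $t$ give different face weights with the same spectral curve.

\item[(F2)] Put
$$\psi_\w(\zeta)=\theta(t+\zeta+d(\w))\,E_{d(\w)}(\zeta),\qquad
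\psi_\b(\zeta)=\theta(-t+\zeta-d(\b))\,/E_{d(\b)}(\zeta).$$
Each $\psi_\b\psi_\w$ is a meromorphic one-form on $\Sigma$, holomorphic on $\Sigma^\circ$. The ratios $\psi_{\w_1}/\psi_{\w_2}$ and $\psi_{\b_1}/\psi_{\b_2}$ are meromorphic functions. We have $\psi_{\w+x}=\chi_x\psi_\w$ and $\psi_{\b+x}=\chi_x^{-1}\psi_\b$, where $\chi_x=E_{d(f+x)-d(f)}=z^{x_1}w^{x_2}$. The real meromorphic functions $(z,w)$ map $\Sigma$ birationally onto the spectral curve, a Harnack curve. Their zeros and poles are the angles.

\item[(F3)] For $\zeta\in\Sigma^+$ set
$$A^\zeta_{\b,\w}=\frac1{2\pi i}\int_{\bar\zeta}^\zeta\psi_\b\psi_\w ,$$
where the contour crosses $A_0$ at a point depending on $(\b,\w)$. There is an ergodic Gibbs measure $\mu_\zeta$ under which distinct edges $e_i=\b_i\w_i$ are all present with probability $\prod_iK_{e_i}\det(A^\zeta_{\b_i,\w_j})$. It extends continuously to the ovals, away from the angles. For $\zeta\in A_0$ it is concentrated on one periodic cover $M_\zeta$. As $\zeta$ passes an angle, $M_\zeta$ changes exactly along the zig-zag paths with that angle.

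\item[(F4)] The slope $\rho(\zeta)$ of $\mu_\zeta$ is an analytic diffeomorphism from $\Sigma^+$ onto the set of \emph{liquid} slopes, which is $\inter N$ minus $g$ points. There is a sign and a quarter turn $J$, the same for all models, such that
\begin{equation}\label{eqn:slope}
\rho(\zeta)\in\pm\tfrac1\pi(\arg z,\arg w)+\Z^2,\qquad
\nabla\sigma(\rho(\zeta))=J(\log|z|,\log|w|)+\text{const}.
\end{equation}
On liquid slopes $\det D^2\sigma=\pi^2$. The other $g$ slopes are \emph{gaseous} and correspond to the ovals $A_1,\dots,A_g$. At such a slope the subdifferential $\partial\sigma$ is the convex region bounded by the image of the oval under the second map in \eqref{eqn:slope}. Height differences have bounded variance for gaseous slopes and unbounded variance for liquid ones.
\end{enumerate}

For a gaseous slope and a primitive $x\in\Z^2$, let $\zeta_x$ be the point of the corresponding oval where $|\chi_x|$ is smallest.

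\begin{lemma}\label{lem:asym}
\leavevmode
\begin{enumerate}
\item For $\zeta\in\Sigma^+$ with $z(\zeta)\notin\R$, as $n\to\pm\infty$,
$$A^\zeta_{\b,\w+(n,0)}=\frac1{2\pi i\,n}\left[\frac{\psi_\b\psi_\w\,z^n}{d\log z}\right]_{\bar\zeta}^{\zeta}+O\big(|z(\zeta)|^nn^{-2}\big).$$
\item In a gaseous phase, for all but finitely many primitive $x$ and all $\b,\w$, we have $|A_{\b,\w+nx}|\asymp n^{-1/2}|\chi_x(\zeta_x)|^n$ as $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{BCT}, $A$ is the double Fourier integral of \cite{KOS}, and the residue of the integrand along the spectral curve is $\pm\psi_\b\psi_\w$. Part (1) is then \cite[Lemma 4.4]{KOS}.

For (2), discard the finitely many $x$ for which $\zeta_x$ is a zero of some $\psi_\b\psi_\w$ or a degenerate critical point of $\chi_x$. Change basis so that $x=(1,0)$. Integrate over a torus in the hole of the amoeba with $|w|=|w(\zeta_x)|$, and shrink the $z$-contour slightly past radius $|z(\zeta_x)|$. A boundary point of the amoeba of a Harnack curve has only one preimage. Hence, up to an exponentially smaller term, we are left with the integral of $\psi_\b\psi_\w z^n$ over a short arc through $\zeta_x$. On this arc $\log z$ has a nondegenerate saddle at $\zeta_x$, where $|z|$ is maximal, and Laplace's method applies.
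\end{proof}

\section{Local Maps and Height Functions}\label{sec:height}

Objects attached to $G'$ carry a prime. To each face $f$ of $G'$ we assign, periodically, a face $\hat f$ of $G$. When the two graphs coincide we take $\hat f=f$. For dominoes and lozenges without labels, the next proposition is essentially contained in \cite{Sch,Ein}.

\begin{proposition}\label{prop:height}
For every local map $\Phi$ there are $m\in\Z$, $\kappa\in\Z^2$ and functions $\Delta_f(M,a)$, depending only on the input within bounded distance of $f$, with the following properties. If $h$ is a height function of $M$, then
\begin{equation}\label{eqn:lift}
h'(f)=m\,h(\hat f)+\Delta_f(M,a)
\end{equation}
is a height function of $\Phi(M,a)$. Translating both $f$ and the input by $x$ adds $\kappa\cdot x$ to $\Delta_f$.

In particular $\Phi$ sends measures of slope $\rho$ to measures of slope $m\rho+\kappa$.
\end{proposition}

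\begin{proof}
Fix a reference input, consisting of some $g_\rho$ and constant labels. Let $\mathcal C$ be the set of inputs $X=(h,a)$ which agree with it outside a finite set. For $X\in\mathcal C$ normalize the output height $h'_X$ to agree far away with a fixed height function of the reference output.

\textbf{Step 1:} For $R$ large, $h'_X(f)$ depends only on the restriction of $X$ to the ball $B(f,R)$. Indeed, suppose $X,Y\in\mathcal C$ agree there. Apply Lemma \ref{lem:glue}(3) to join each of the two height functions to their maximum. This connects $X$ to $Y$ by changes of one height or one label at a time, all outside the ball. Each change alters the output cover only inside a disc which does not meet $f$. The output heights before and after agree far away, so they agree at $f$.

\textbf{Step 2:} Let $m_f(X)$ be the change in $h'_X(f)$ when $X$ is replaced by an element of $\mathcal C$ equal to $(h+1,a)$ on $B(f,R)$. By Lemma \ref{lem:glue}(2) we may take this element equal to $(h+1,a)$ on an arbitrarily large ball. The two output covers then agree on a slightly smaller ball, so their heights differ there by a constant. Thus $m_f(X)$ does not depend on $f$. Taking $f$ far away, we see that it does not depend on $X$ either. Call it $m$.

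It follows that $\Delta_f=h'_X(f)-m\,h(\hat f)$ depends only on the cover and the labels near $f$. By Lemma \ref{lem:glue}(2), any input agrees on any given ball with an element of $\mathcal C$. Hence $\Delta_f$ is defined, and \eqref{eqn:lift} has the correct increments, for all inputs.

\textbf{Step 3:} Let $\tau_x$ denote translation by $x$. Since $\Phi$ commutes with translations, $\Delta_{f+x}(\tau_xX)-\Delta_f(X)$ is the difference of two height functions of one cover. So it does not depend on $f$, and as in Step 2 it does not depend on $X$. It is additive in $x$, which defines $\kappa$.
\end{proof}

From now on we assume that $\Phi\mu_{\rho_0}=\mu'_{\rho_0'}$ with $\rho_0\in\inter N$ and $\rho_0'\in\inter N'$. The image of $\Phi$ is compact and $\mu'_{\rho_0'}$ has full support, so
\begin{equation}\label{eqn:onto}
\Phi\text{ is onto }\Omega(G').
\end{equation}
In particular $m\ne0$, since otherwise every height function on $G'$ would be within bounded distance of a plane of slope $\kappa$. Thus $\rho\mapsto m\rho+\kappa$ maps $\inter N$ into $\inter N'$.

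\section{Surface Tension and Spectral Curve}\label{sec:curve}

\subsection{An Entropy Inequality}

For $\rho\in\inter N$ define
$$U(\rho)=\sigma(\rho)-\mathcal F'(\Phi\mu_\rho),\qquad \bar U(\rho)=\sigma(\rho)-\sigma'(m\rho+\kappa).$$
Then $U\le\bar U$, with equality at $\rho$ if and only if $\Phi\mu_\rho=\mu'_{m\rho+\kappa}$. In particular there is equality at $\rho_0$.

\begin{lemma}\label{lem:jensen}
Let $\rho_1,\rho_2,\rho_3\in\inter N$ span a triangle containing $\rho_0$ in its interior, and let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of $\rho_0$. Then $\sum_i\lambda_iU(\rho_i)\ge U(\rho_0)$.
\end{lemma}

\begin{proof}
We plant a pyramid in $\mu_{\rho_0}$, and compare its cost before and after applying $\Phi$. Let
$$\varphi(y)=\max\Big(0,\ \min_{1\le i\le3}\big(1+(\rho_i-\rho_0)\cdot y\big)\Big).$$
Its support is a union of three triangles $T_i$, with $\nabla\varphi=\rho_i-\rho_0$ on $T_i$. Since $\int\nabla\varphi=0$, the areas $|T_i|$ are proportional to $\lambda_i$. Let $\Lambda$ be a square containing the support in its interior, and let $T_0$ be the rest of $\Lambda$.

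Let $L$ be a large integer. Sample independent height functions $h_i\sim\mu_{\rho_i}$, $0\le i\le3$, with $h_0=0$ and $h_1=h_2=h_3=L$ at a fixed face. On an event of probability $1-o(1)$, each $h_i$ is within $o(L)$ of its mean throughout $L\Lambda$. On this event set $h=\max(h_0,\min(h_1,h_2,h_3))$ in $L\Lambda$ and $h=h_0$ outside. Otherwise set $h=h_0$. Then $h$ is a height function. With probability $1-o(1)$ it equals $h_i$ on $V_i$ for every $i$, where $V_i$ is $LT_i$ with an $o(L)$-neighborhood of its boundary removed. Let $Q$ be the law of the resulting cover.

For a measure $\nu$ write
$$\mathcal E(\nu)=-\Ent_\nu(M_{\rm in}\mid M_{\rm out})-\E_\nu\log\mathrm{wt}(M_{\rm in}),$$
where $M_{\rm in}$ is the part of the cover on edges of faces in $L\Lambda$ and $M_{\rm out}$ is the rest. The measures $Q$ and $\mu_{\rho_0}$ give $M_{\rm out}$ the same law. By the Gibbs property, their relative entropy is therefore
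$$\KL(Q\,|\,\mu_{\rho_0})=\mathcal E(Q)-\mathcal E(\mu_{\rho_0}).$$

Under a Gibbs measure, conditioning on the complement of $L\Lambda$, or of $V_0$, lowers the entropy of that region by only $O(L)$. Hence $\mathcal E(\mu_{\rho_0})=L^2|\Lambda|\sigma(\rho_0)+o(L^2)$. The conditional entropy under $Q$ is at least that of the restrictions to $V_0,\dots,V_3$. These are restrictions of independent samples, except on an event of probability $o(1)$, which affects entropy and energy by $o(L^2)$. We obtain
\begin{equation}\label{eqn:KL1}
\KL(Q\,|\,\mu_{\rho_0})\le L^2\sum_{i=1}^3|T_i|\big(\sigma(\rho_i)-\sigma(\rho_0)\big)+o(L^2).
\end{equation}

By locality, $\Phi Q$ and $\mu'_{\rho_0'}$ have the same marginal outside a bounded neighborhood of $L\Lambda$. So the same formula gives their relative entropy. On $V_i$, shrunk by a bounded amount, $\Phi Q$ is within $o(1)$ of $\Phi\mu_{\rho_i}$ in total variation. Subadditivity of entropy now gives
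\begin{equation}\label{eqn:KL2}
\KL(\Phi Q\,|\,\mu'_{\rho_0'})\ge L^2\sum_{i=1}^3|T_i|\big(\mathcal F'(\Phi\mu_{\rho_i})-\sigma'(\rho_0')\big)-o(L^2).
\end{equation}
Relative entropy does not increase under a Markov kernel. Comparing \eqref{eqn:KL1} with \eqref{eqn:KL2} proves the lemma.
\end{proof}

\subsection{Equality of the Spectral Curves}

\begin{proposition}\label{prop:curve}
We have $m=\pm1$. Suppose that $m=1$, which can be arranged by exchanging the colors of $G'$. Then $N'=N+\kappa$, and there is an isomorphism $\iota:\Sigma\to\Sigma'$ with $\iota(\Sigma^+)=\Sigma'^+$ and
\begin{equation}\label{eqn:iota}
(z',w')\circ\iota=(c_1z,c_2w)
\end{equation}
for some nonzero real $c_1,c_2$. Moreover $\Phi\mu_\rho=\mu'_{\rho+\kappa}$ for all $\rho\in\inter N$, and $\Phi\mu_\zeta=\mu'_{\iota(\zeta)}$ for all $\zeta\in\Sigma^+$.
\end{proposition}

\begin{proof}
The inequality of Lemma \ref{lem:jensen} also holds for $\bar U$. Since $\bar U$ is continuous, it extends to every convex combination of three points with barycenter $\rho_0$. By Carath\'eodory's theorem, $\bar U$ agrees at $\rho_0$ with its convex envelope. So there is an affine function $\ell$ with
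\begin{equation}\label{eqn:touch}
\sigma(\rho)\ge\ell(\rho)+\sigma'(m\rho+\kappa)\quad\text{on }\inter N,\quad\text{with equality at }\rho_0 .
\end{equation}
In particular
\begin{equation}\label{eqn:incl}
\nabla\ell+m\,\partial\sigma'(\rho_0')\subset\partial\sigma(\rho_0).
\end{equation}

\textbf{Case 1: $\rho_0$ is liquid.} By \eqref{eqn:incl}, $\partial\sigma'(\rho_0')$ is a single point, so $\rho_0'$ is liquid. By \eqref{eqn:touch}, $D^2\sigma(\rho_0)\ge m^2D^2\sigma'(\rho_0')$. Both Hessians have determinant $\pi^2$, so $m^4\le1$. Exchanging colors negates the height function, and we may take $m=1$.

Write $B=D^2\sigma(\rho)$ and $B'=D^2\sigma'(\rho+\kappa)$. Near $\rho_0$,
$$0=\det B-\det B'=\tfrac12\operatorname{tr}\big(\operatorname{adj}(B+B')\,D^2(\bar U-\ell)\big).$$
Thus $\bar U-\ell$ is a nonnegative solution of a linear elliptic equation, and it vanishes at $\rho_0$. By the strong maximum principle it vanishes near $\rho_0$.

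Define $\iota$ near the point of slope $\rho_0$ by $\rho'(\iota(\zeta))=\rho(\zeta)+\kappa$. By \eqref{eqn:slope}, the ratios $(z'\circ\iota)/z$ and $(w'\circ\iota)/w$ have constant modulus and argument in $\pi\Z$. So \eqref{eqn:iota} holds on an open set.

\textbf{Case 2: $\rho_0$ is gaseous.} By \eqref{eqn:lift} the height differences of the output have bounded variance, so $\rho_0'$ is gaseous. Let
$$W(x)=\log|\chi_x(\zeta_{-x})|-\log|\chi_x(\zeta_x)|.$$
By (F4), $W(x)$ is the length of the interval $\{y\cdot Jx:y\in\partial\sigma(\rho_0)\}$. Define $W'(x)$ in the same way for the second model.

Let $O$ be a local function of the input cover. By (F3), $\Cov(O,\tau_{nx}O)$ is a finite sum of terms, each containing equally many factors $A_{\b,\w+nx}$ and $A_{\b,\w-nx}$, and at least one of each. For all but finitely many primitive $x$, Lemma \ref{lem:asym}(2) bounds it by $Ce^{-nW(x)}$.

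Now let $O$ be the conditional probability, given the input cover, that an edge $e$ is present in the output. For large $n$, locality and independence of the labels give
$$\Cov(O,\tau_{nx}O)=\Cov'(n_e,n_{e+nx}).$$
The right side has order $n^{-1}e^{-nW'(x)}$ by Lemma \ref{lem:asym}(2). Hence $W'\ge W>0$ in a dense set of directions. On the other hand $|m|W'\le W$ by \eqref{eqn:incl}. So $|m|=1$, and the inclusion \eqref{eqn:incl} is an equality.

Take $m=1$. The two ovals then have the same image under $(\log|z|,\log|w|)$, up to translation. The coordinates are real and of constant sign on the ovals. So after a real rescaling the two spectral curves share an oval.

\textbf{Conclusion.} In both cases two irreducible curves share infinitely many points, so they coincide. By (F2) we get an isomorphism $\iota$ satisfying \eqref{eqn:iota}, and it commutes with conjugation. If it sent $\Sigma^+$ to $\Sigma'^-$, then \eqref{eqn:slope} would give $\nabla\sigma'(\text{const}-\rho)=\nabla\sigma(\rho)+\text{const}$, contradicting strict convexity. So $\iota(\Sigma^+)=\Sigma'^+$.

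By \eqref{eqn:slope}, $\rho'\circ\iota-\rho$ is constant on $\Sigma^+$. Its value at (or on approaching) the slope $\rho_0$ is $\kappa$. Therefore $N'=N+\kappa$, and $\nabla\bar U$ is constant, so $\bar U$ is affine. For any triangle as in Lemma \ref{lem:jensen},
$$\bar U(\rho_0)\le\sum_i\lambda_iU(\rho_i)\le\sum_i\lambda_i\bar U(\rho_i)=\bar U(\rho_0).$$
Every interior slope other than $\rho_0$ is a vertex of such a triangle. Hence $U=\bar U$ everywhere, which gives the last assertions.
\end{proof}

From now on $m=1$ and we identify $\Sigma'$ with $\Sigma$. We take the reference covers of $G$ and $G'$ at corresponding corners, so that $\kappa=0$ and $N'=N$. Then $\Delta_f$ is bounded, and we regard $\Phi$ as acting on height functions by \eqref{eqn:lift}.

\section{Frozen Configurations}\label{sec:frozen}

\subsection{Covers with Slope on a Side of the Newton Polygon}

Fix a side $s=[v,v']$. The function $j=h_{v'}-h_v$ is constant on each strip between consecutive $s$-paths, and changes by $\pm1$ across each path. Its slope $v'-v$ has lattice length $p_s$, so all these changes have the same sign. Thus $j$ numbers the strips consecutively.

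Let $\mathcal U$ be the set of functions $u:\Z\to\Z$ with increments in $\{0,1\}$. For $u\in\mathcal U$ put
$$h_u=h_v+u\circ j .$$
This is the height function of the cover obtained from $M_v$ by switching the $s$-paths at which $u$ jumps. We call these covers \emph{$s$-frozen}.

Let $f$ be a face with an edge on an $s$-path $T$, and walk from $f$ to $f+x_s$ along that side of $T$. The edges we cross are those leaving $T$ at its vertices of one color, the color depending on the side. All are crossed in the same direction, and none lies in $M_v$. So for every height function $h$,
\begin{equation}\label{eqn:mono}
(h-h_v)(f+x_s)-(h-h_v)(f)=\#\{\text{vertices of that color passed, which are matched off }T\}.
\end{equation}
The sign is as written because $g_\rho-h_v\to+\infty$ in the direction $x_s$.

\begin{lemma}\label{lem:frozen}
A cover which matches every vertex of every $s$-path along that path is $s$-frozen. Consequently an invariant measure with slope on $s$ is supported on $s$-frozen covers.
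\end{lemma}

\begin{proof}
After switching some $s$-paths we may assume that the cover $M$ agrees with $M_v$ on all of them. Suppose $M\ne M_v$. Orient the edges of $M_v$ from white to black, and all other edges from black to white. Then $M\triangle M_v$ contains a directed cycle or an infinite directed path avoiding the $s$-paths.

Projecting to $G/\Z^2$, we find a simple directed cycle $\gamma$ disjoint from the $s$-paths. Switching $\gamma$ therefore changes the slope by a vector $c$ parallel to $s$. Since $\gamma$ can be switched in both $M_v$ and $M_{v'}$, both $v+c$ and $v'+c$ lie in $N$. So $c=0$, which contradicts the uniqueness of $M_v$. The second assertion follows by taking expectations in \eqref{eqn:mono}.
\end{proof}

\subsection{The Induced Automaton Is a Shift}

\begin{proposition}\label{prop:shift}
There are integers $c_v$, indexed by the corners of $N$, with the following property. For each side $s=[v,v']$ put $k_s=c_v-c_{v'}$. Then for every $u\in\mathcal U$ and all labels, $\Phi$ sends $h_u$ to $h'_{\phi(u)}$, where
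$$\phi(u)(j)=u(j-k_s)+c_v .$$
\end{proposition}

\begin{proof}
\textbf{Step 1: $\Phi$ induces a map $\phi:\mathcal U\to\mathcal U$.} Apply $\Phi$ to $h_u$ with random labels. For a face $f$ of $G'$ along an $s$-path, the sequence $(h'-h'_v)(f+nx_s)$ is bounded and stationary. It is nondecreasing by \eqref{eqn:mono}, so it is almost surely constant. By locality it is constant for all labels.

By Lemma \ref{lem:frozen} the output is $h'_{u'}$ for some $u'\in\mathcal U$. Each value $u'(j)$ can be read off at two distant faces, from disjoint sets of labels, so it does not depend on the labels. We set $\phi(u)=u'$. The map $\phi$ has bounded range, and it commutes with adding constants and with the shift by $p_s$. The output for $u=0$ is periodic of slope $v$, so $\phi(0)$ is a constant. Thus $\Phi$ sends $h_v$ to $h'_v+c_v$, and this defines $c_v$.

\textbf{Step 2: $\phi$ is monotone.} Let $u\le\tilde u$, and apply $\Phi$ to
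$$h=\min(\max(g_\rho,h_u),h_{\tilde u}).$$
For large $n$, this input equals $h_u$ near $f-nx_s$ and equals $h_{\tilde u}$ near $f+nx_s$. Applying \eqref{eqn:mono} to the output gives $\phi(u)\le\phi(\tilde u)$.

\textbf{Step 3: $\phi$ is onto.} By \eqref{eqn:onto}, any $h'_{u'}$ is the output of some $(h,a)$. Since $\Delta$ is bounded, $h-h_v$ is bounded along each $s$-path. By \eqref{eqn:mono}, each $s$-path has only finitely many vertices matched off it. So any subsequential limit of the translates of the input by $nx_s$ is $s$-frozen. This limit has the same output cover.

\textbf{Step 4: $\phi$ is a shift.} Encode $u$, up to a constant, by its set of jumps $I\subset\Z$. Then $\phi$ is a surjective cellular automaton on $(\{0,1\}^{p_s})^\Z$. By Moore's Garden of Eden theorem \cite{Moo}, such an automaton takes different values on distinct configurations which differ at finitely many sites. So $\phi$ is injective on finite sets.

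Since $\phi$ adds $c_v$ to every constant function, it preserves the cardinality of finite sets. By Step 2 it preserves the coordinatewise order on $n$-element sets. On singletons it is thus a strictly increasing map $\Z\to\Z$ commuting with the shift by $p_s$. Such a map is a shift, say by $k$.

Compose $\phi$ with the shift by $-k$. We show by induction on $n\ge2$ that every $n$-element set is now fixed. A set of large diameter has a large gap, so it is fixed by locality and the inductive hypothesis. If some $n$-element set is not fixed, we can therefore choose one, $I$, of maximal diameter.

Let $I^-$ be obtained from $I$ by moving its leftmost point one step left, $I^+$ by moving its rightmost point one step right, and $I^\pm$ by doing both. These three sets have larger diameter, so they are fixed. By monotonicity $\phi(I)$ lies between $I^-$ and $I^+$, so it is one of $I^-,I^+,I^\pm,I$. Injectivity leaves only $I$, a contradiction.

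By locality, $\phi(u)(j)=u(j-k)+c_v$ for all $u\in\mathcal U$. Taking $u(j)=j$ gives $c_{v'}=c_v-k$.
\end{proof}

We call $(k_s)$ the \emph{index} of $\Phi$. It satisfies $\sum_sk_s=0$, and it is additive under composition. When the two graphs coincide we use the same $h_v$ for both. Then $c_v$ is the height gained by the frozen state $M_v$ in one step, that is, the current at the corner $v$.

\subsection{Reduction to Index Zero}

\begin{proposition}\label{prop:reduce}
After composing $\Phi$ with elementary moves, we may assume that:
\begin{enumerate}
\item $G'$ and $G$ are the same unweighted graph;
\item $\Delta_f$ equals one and the same constant $c$ on all $s$-frozen covers, for every side $s$;
\item each zig-zag path has the same angle in the two models.
\end{enumerate}
Moreover, $\E_{\mu_\zeta}\Delta_f\to c$ as $\zeta\in\Sigma^+$ tends to an angle.
\end{proposition}

\begin{proof}
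Everything proved so far applies to $\Phi$ composed with moves, and to the moves themselves. By (Z2) we can arrange (1).

A spider move or a $2$-valent move keeps the height of every face at which it is not performed, and such a face stays between the same two $s$-paths. By Proposition \ref{prop:shift}, the move therefore carries the state of each $s$-path to the corresponding $s$-path of the new graph. The same is clear for isotopies. So the index of a sequence of moves is its displacement of the zig-zag paths. By (Z3) we can make the index of $\Phi$ zero. Then all $c_v$ are equal, and (2) holds.

Let $\alpha$ be the angle of an $s$-path $T$ in the first model, and let $\zeta\in A_0$ lie on either of the two arcs adjacent to $\alpha$. By (F3), $M_\zeta$ matches the vertices of $T$ along $T$. By \eqref{eqn:mono} its slope lies on $s$, so it is $s$-frozen, and $\Phi$ fixes it. The identity $\Phi\mu_\zeta=\mu'_\zeta$ extends to $A_0$ by continuity. Hence $M'_\zeta=M_\zeta$ on both arcs. By (F3) again, the same zig-zag paths have angle $\alpha$ in both models. This is (3).

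Finally, a path from $f$ to $f+x_s$ need not cross any $s$-path, so $\chi_{x_s}$ has no zero or pole at $\alpha$. By \eqref{eqn:slope}, $\rho(\zeta)\cdot x_s\to v\cdot x_s$ as $\zeta\to\alpha$. By Lemma \ref{lem:frozen}, every weak limit of $\mu_\zeta$ is supported on $s$-frozen covers, where $\Delta_f=c$.
\end{proof}

\section{Oscillating Correlations and the Jacobian}\label{sec:jac}

We work in the situation of Proposition \ref{prop:reduce}. We use the same homology basis, base face and lifts of angles for both models. They then differ only through the points $t,t'\in(\R/\Z)^g$ in (F1). The aim of this section is the following.

\begin{proposition}\label{prop:t}
$t=t'$.
\end{proposition}

\subsection{Amplitudes of Local Observables}

Let $O$ be a local function on $\Omega(G)$. Write it as a linear combination of products of indicators of distinct edges. By (F3), $\E_{\mu_\zeta}O=p_O(A^\zeta)$, where $p_O$ is the corresponding linear combination of determinants in the variables $A_{\b,\w}$. We make the two endpoints of the contour independent, and define
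\begin{align*}
A_{\b,\w}(\zeta,\xi)&=\frac1{2\pi i}\int_\xi^\zeta\psi_\b\psi_\w,\\
F_O(\zeta,\xi)&=\sum_{\b,\w}\frac{\partial p_O}{\partial A_{\b,\w}}\big(A(\zeta,\xi)\big)\,\psi_\w(\zeta)\psi_\b(\xi),\\
\tilde F_O(\zeta,\xi)&=\sum_{\b,\w}\frac{\partial p_O}{\partial A_{\b,\w}}\big(A(\zeta,\xi)\big)\,\psi_\w(\xi)\psi_\b(\zeta).
\end{align*}
These are first defined for $\xi$ near $\bar\zeta$, and they continue holomorphically to the universal cover of $\Sigma^\circ\times\Sigma^\circ$. A holomorphic identity which holds for $\xi=\bar\zeta$, with $\zeta$ in an open set, holds everywhere on this cover. For the indicator of an edge $e=\b\w$ we get
$$F_e=K_e\,\psi_\w(\zeta)\psi_\b(\xi),\qquad \tilde F_e=K_e\,\psi_\w(\xi)\psi_\b(\zeta).$$

\begin{lemma}\label{lem:osc}
Let $\zeta\in\Sigma^+$ be such that $q=z(\zeta)/z(\bar\zeta)\ne\pm1$. Under $\mu_\zeta$,
$$n^2\Cov(O_1,\tau_{(n,0)}O_2)=C_0+C_+q^n+C_-q^{-n}+o(1),\qquad
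C_+=\frac{\tilde F_{O_1}(\zeta,\bar\zeta)\,F_{O_2}(\zeta,\bar\zeta)}{4\pi^2\,|d\log z(\zeta)|^2}.$$
\end{lemma}

\begin{proof}
Expand the block determinants of (F3) in their off-diagonal entries. By Lemma \ref{lem:asym}(1), the covariance equals
$$-\sum\frac{\partial p_{O_1}}{\partial A_{\b_1,\w_1}}\,\frac{\partial p_{O_2}}{\partial A_{\b_2,\w_2}}\;A^\zeta_{\b_1,\w_2+(n,0)}\,A^\zeta_{\b_2,\w_1-(n,0)}+O(n^{-4}).$$
Insert the asymptotics of the last two factors. The term with $q^n$ comes from the endpoint $\zeta$ in the first and the endpoint $\bar\zeta$ in the second.
\end{proof}

Since $1,q,q^{-1}$ are distinct, the covariances determine $C_+$. Taking $O_1$ to be an edge indicator, we see that $F_O$ depends only on the function $O$, and not on how it is written. It is linear in $O$, and translating $O$ by $x$ multiplies it by $\chi_x(\zeta)/\chi_x(\xi)$.

The amplitude of an edge is a discrete gradient. Put
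$$H_f(\zeta,\xi)=\frac{\theta(t+d(f)+\zeta-\xi)}{\theta(t+d(f))\,E(\xi,\zeta)}\cdot\frac{E_{d(f)}(\zeta)}{E_{d(f)}(\xi)} .$$
Fay's trisecant identity \cite{Fay}, for the four points $\alpha,\beta,\zeta,\xi$, states that
\begin{equation}\label{eqn:fay}
F_e=H_{f_e^+}-H_{f_e^-}.
\end{equation}
Translating $f$ by $x$ also multiplies $H_f$ by $\chi_x(\zeta)/\chi_x(\xi)$.

It follows that \emph{the $\psi_\w$ have no common zero in $\Sigma^\circ$}. At a common zero $\zeta$, the function $H_f(\zeta,\cdot)$ would not depend on $f$. By the translation rule it would then vanish identically, whereas it has a pole at $\xi=\zeta$. The same argument applies to the $\psi_\b$, and to the second model.

\subsection{The Ratio of Amplitudes}

Let $O_e(M)$ be the probability, over the labels, that $e\in\Phi(M,a)$. Let $D_f(M)$ be the average of $\Delta_f(M,a)$ over the labels. By \eqref{eqn:height} and \eqref{eqn:lift},
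\begin{equation}\label{eqn:Oe}
O_e=n_e+D_{f_e^+}-D_{f_e^-}.
\end{equation}
Since $\Phi\mu_\zeta=\mu'_\zeta$, we have $\Cov(O_{e_1},O_{e_2})=\Cov'(n_{e_1},n_{e_2})$ for distant edges. Lemma \ref{lem:osc}, applied to both models, gives
\begin{equation}\label{eqn:prod}
\tilde F_{O_{e_1}}F_{O_{e_2}}=\tilde F'_{e_1}F'_{e_2}\qquad\text{for all edges }e_1,e_2 .
\end{equation}
So the ratio
$$S=\frac{F_{O_e}}{F'_e}=\frac{\tilde F'_e}{\tilde F_{O_e}}$$
does not depend on $e$. By \eqref{eqn:fay} and \eqref{eqn:Oe}, the expression $SH'_f-H_f-F_{D_f}$ does not depend on $f$. Translation multiplies it by a nonconstant function, so it vanishes:
\begin{equation}\label{eqn:S}
S=\frac{H_f}{H'_f}+\frac{F_{D_f}}{H'_f}.
\end{equation}

\begin{lemma}\label{lem:S}
The function $S$ is holomorphic and nowhere zero on the universal cover of $\Sigma^\circ\times\Sigma^\circ$. As $\zeta$ goes around a loop, $S$ is multiplied by a constant. This constant is $1$ for the cycles $A_j$ and for small loops around angles, and it is $e^{2\pi i(t'_j-t_j)}$ for the dual cycles $B_j$. The form $\omega=d_\zeta\log S$ does not depend on $\xi$, and has at most simple poles at the angles.
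\end{lemma}

\begin{proof}
The product $SF'_e$ is holomorphic for each $e$, and the zero set of $F'_e$ is a union of fibers $\{\zeta=\text{const}\}$ and $\{\xi=\text{const}\}$. So a component of the polar set of $S$ would be a fiber on which all $F'_e$ vanish. This would give a common zero of the $\psi'_\w$ or of the $\psi'_\b$, which is impossible. Thus $S$ is holomorphic. The same argument applies to $1/S=\tilde F_{O_e}/\tilde F'_e$.

Fix an edge $e=\b\w$, and put $P=F_{O_e}/F_e$ and $\tilde P=\tilde F_{O_e}/\tilde F_e$. By (F2), these are polynomials in the integrals $A_{\b_1,\w_1}(\zeta,\xi)$, with coefficients meromorphic on $\Sigma\times\Sigma$. By \eqref{eqn:prod} and (F2), $P\tilde P$ is a nonzero single-valued function.

Going $n$ times around a loop adds $n$ times a period to each integral. So the continuations of $P$ and $\tilde P$ are polynomials in $n$ whose product is a nonzero constant. Both must have degree zero, and therefore $P$ is single-valued. It grows at most polynomially at the angles, so for generic $\xi$ it is meromorphic in $\zeta$ on all of $\Sigma$.

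Now $S=P\,F_e/F'_e$. As a function of $\zeta$, the ratio $F_e/F'_e$ is a constant multiple of
$$\frac{\theta(t+\zeta+d(\w))}{\theta(t'+\zeta+d(\w))},$$
which has the stated multipliers. For generic $\xi$ it follows that $\omega$ has at most simple poles at the angles. Its periods on $\Sigma^\circ$ are continuous in $\xi$ and lie in fixed cosets of $2\pi i\Z$, so they are constant. A form with at most simple poles is determined by these periods. Hence $\omega$ is the same for all generic $\xi$, and by continuity for all $\xi$.
\end{proof}

\subsection{Absence of Poles}

It is here that we use that the index is zero.

\begin{lemma}\label{lem:poles}
The form $\omega$ is holomorphic on $\Sigma$.
\end{lemma}

\begin{proof}
Fix an angle $\alpha$. Choose a local coordinate centered at $\alpha$ in which the involution is complex conjugation and $\Sigma^+$ is the upper half plane. We take $\zeta$ and $\xi$ in one lift of the coordinate disc. Changing lifts multiplies $S$ by a constant, and does not affect $\omega$.

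The ratio $H_f/H'_f$ consists of theta functions only. It is holomorphic near $(0,0)$ and equals $1$ on the diagonal. Near a point $(r,r)$ with $r>0$ small, we have $1/H'_f=\pm(\zeta-\xi)+O((\zeta-\xi)^2)$. So \eqref{eqn:S} gives $S(r,r)=1$ and
$$\frac{\omega}{d\zeta}(r)=\partial_\zeta S(r,r)=\pm F_{D_f}(r,r)+O(1)\qquad\text{as }r\downarrow0 .$$
Let $\delta(\zeta,\xi)=p_{D_f}(A(\zeta,\xi))$. By the chain rule, $F_{D_f}(r,r)=2\pi i\,\partial_\zeta\delta(r,r)$. It remains to show that this derivative is bounded.

Put $\zeta=re^{i\vartheta}$ and $\xi=re^{-i\vartheta}$. If $\psi_\b\psi_\w=\sum_ka_k\zeta^{k-1}d\zeta$ is the Laurent expansion at $\alpha$, then
$$A_{\b,\w}=\text{const}+\frac1\pi\Big(a_0\vartheta+\sum_{k\ne0}a_kr^k\,\frac{\sin k\vartheta}{k}\Big).$$
Since $p_{D_f}$ is a polynomial, $\delta=\sum_{k\ge-k_0}r^kq_k(\vartheta)$ with entire functions $q_k$. This Laurent series converges for small $r$, uniformly for $\vartheta$ in a complex neighborhood of $[0,\pi]$.

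For $\vartheta\in(0,\pi)$ we have $\delta=\E_{\mu_\zeta}\Delta_f$, which tends to $c$ as $r\to0$ by Proposition \ref{prop:reduce}. Hence $q_k\equiv0$ for $k<0$, and $q_0\equiv c$. It follows that
$$\partial_\zeta\delta=\tfrac12e^{-i\vartheta}\big(\partial_r-ir^{-1}\partial_\vartheta\big)\delta$$
stays bounded as $r\to0$ with $\vartheta=0$. So $\omega$ has no pole at $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:t}]
Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic forms, and let $\mathsf B$ be the period matrix. By Lemmas \ref{lem:S} and \ref{lem:poles}, $\omega$ is holomorphic with $A$-periods in $2\pi i\Z$. So $\omega=2\pi i\sum_jn_j\omega_j$ with $n\in\Z^g$. The multipliers along the $B$-cycles give $t'-t\equiv\mathsf Bn\pmod{\Z^g}$. The left side is real and $\operatorname{Im}\mathsf B$ is positive definite. Hence $n=0$ and $t=t'$.
\end{proof}

\section{Proof of the Main Theorem and Examples}\label{sec:end}

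\begin{proof}[Proof of Theorem \ref{thm:main}]
A composition of local maps is a local map, so (2) implies (1).

Assume (1). By Proposition \ref{prop:curve}, $\Phi$ sends each $\mu_\rho$ to an ergodic Gibbs measure of $G'$. By Proposition \ref{prop:reduce}, a sequence of moves $\Psi_1$ turns $G'$ into a weighting of the graph $G$ with the same curve and the same angles as the first model. The map $\Psi_1\Phi$ preserves slopes. By Proposition \ref{prop:t} and (F1), the two weightings have the same face weights, so one more move makes them equal.

Including this move in $\Psi_1$, we have $\Psi_1\Phi\mu_\rho=\mu_\rho$ for all $\rho\in\inter N$. Let $\Psi$ be the reversed sequence of moves. It transforms $G$ into $G'$, and on ergodic Gibbs measures of interior slope it inverts $\Psi_1$. Hence $\Psi\mu_\rho=\Phi\mu_\rho$ for all $\rho\in\inter N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
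Part (1) holds because moves can be reversed, and part (2) is Proposition \ref{prop:curve}. For (3), by (F1) the points $t\in(\R/\Z)^g$ give uncountably many different systems of face weights with the same curve. Only countably many of them can be reached from a given one by finitely many moves.
\end{proof}

\begin{example}[Square-hexagon lattice]
The Newton polygons of the hexagonal, square and square-hexagon lattices are a triangle, a parallelogram, and a trapezoid which is not a parallelogram. So no local map connects liquid or gaseous measures on two of these lattices, whatever the periodic weights, slopes and fundamental domains.

The square-hexagon model of \cite{Nic} has two weights $\alpha,\beta>0$, and its spectral curve is
$$w=\frac{(z-1)(z-\alpha)}{z(1+\beta z)} .$$
For this fundamental domain, Corollary \ref{cor:main}(2) shows that no local map can change the unordered pair $\{\beta,\alpha\beta\}$, even at a single slope.
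\end{example}

\begin{example}[Permuting parameters]\label{ex:abc}
Consider lozenge tilings in which one of the two non-horizontal types of lozenge has weights $a,b,c,a,b,c,\dots$ in successive vertical columns. Compare them with the model with weights $a,c,b,a,c,b,\dots$. Up to signs, both have the spectral curve $w=(1+az)(1+bz)(1+cz)$. The symmetry of skew Schur polynomials gives a random map which exchanges the parameters of two adjacent columns \cite{PS}. It moves each particle within an interval whose length is not bounded.

For generic $a,b,c$ no map of bounded range can replace it. The hexagonal lattice admits no spider move, its Newton polygon is not centrally symmetric, and the face weights $(a/b,\,b/c,\,c/a)$ are not a translate of $(a/c,\,c/b,\,b/a)$. So the two models are not related by elementary moves, and Theorem \ref{thm:main} applies.
\end{example}

\end{document}
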